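\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Av}{\mathsf E}
\newcommand{\Vi}{\mathsf V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tmix}{T_{\rm mix}}
\newcommand{\brec}{\beta_{\rm rec}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{Sampling diluted spin glasses with Glauber dynamics,\\ asymptotically up to the reconstruction threshold}
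\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Glauber dynamics for the Edwards--Anderson spin glass on the random graph $G(n,d/n)$ with standard Gaussian couplings. The dynamics is conjectured to mix rapidly below the reconstruction threshold $\brec(d)=(1+o_d(1))/\sqrt d$. The best known range was $\beta\le 1/(4\sqrt d)$.

We prove the conjecture asymptotically in the degree. For every $\varepsilon>0$, every sufficiently large $d$ and every $\beta\le(1-\varepsilon)/\sqrt d$, the mixing time from the worst initial state is at most $n^{1+d^{-4/5}}$ with high probability. The constant $1$ is optimal for such a bound: at $\beta=(1+\varepsilon)/\sqrt d$ the mixing time is $\Omega(n^2)$ with probability bounded away from zero.

The proof shows that belief propagation is stable at all but an exponentially small fraction of pinnings, and turns this into spectral independence by a self-improving Poincar\'e inequality. Vertices with large degrees or large couplings are then put back by a continuity argument.
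\end{abstract}
\maketitle

\section{Introduction}

A \emph{spin glass} is a Gibbs distribution whose interactions are random and of both signs. Spin glasses are a basic test for Markov chain Monte Carlo methods, because their correlations decay through cancellation, at temperatures where worst-case criteria fail.

We consider the \emph{Edwards--Anderson model}, also called the Viana--Bray or $2$-spin model. For a graph $G=(V,E)$, independent standard Gaussians $(J_{ij})_{ij\in E}$ and an inverse temperature $\beta>0$, it is the distribution
\begin{equation}\label{eq:model}
\mu(x)=\frac1Z\exp\Big(\beta\sum_{ij\in E}J_{ij}x_ix_j\Big),\qquad x\in\{\pm1\}^V .
\end{equation}
We take $G=G(n,d/n)$ with $d$ fixed. Glauber dynamics is conjectured \cite{LMRW,EZ26} to mix rapidly for all $\beta$ below the \emph{reconstruction threshold} \cite{GT,EZ23}, which is defined by
\[
d\cdot\E\tanh^2(\brec J)=1,\qquad J\sim N(0,1).
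\]
Note that $\sqrt d\,\brec(d)\to1$ as $d\to\infty$.

Efthymiou and Zampetakis \cite{EZ24} used path coupling to prove mixing in $O(n^{2+3/\log^2d})$ steps for $\beta\le(1-\varepsilon)\sqrt{\pi/2}/d$ and large $d$. (Their inverse temperature is twice ours.) Liu, Mohanty, Rajaraman and Wu \cite{LMRW} reached the correct order, $\beta\le0.17/\sqrt d$, for couplings $\pm1$, with mixing time $n^{1+o(1)}$. The best result so far is \cite{EZ26}. It gives mixing time $n^{1+O(1/\sqrt d)}$ for $\beta\le1/(4\sqrt d)$, in any external field, and poses the removal of the factor $4$ as an open problem. We remove this factor for the model \eqref{eq:model} and large $d$, and we also lower the exponent.

More is known for the Sherrington--Kirkpatrick (SK) model, whose critical point is $\beta=1$. The range of rapid mixing grew from $1/4$ \cite{EKZ} to $0.295$ \cite{AKV}, to $1/2$ \cite{Wang}, and slightly beyond \cite{BLO}. A recent preprint of OpenAI \cite{OAI} proves a constant spectral gap for all $\beta<1$. We use no theorem of \cite{OAI}, but we use two of its ideas, which are identified in Section~\ref{sec:approach}. For antiferromagnetic models on random regular graphs, zero-freeness gives counting algorithms up to the corresponding thresholds \cite{BHLLR,CWZ}, by algorithms other than Glauber dynamics.

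The diluted model has obstacles that the SK model lacks. A bounded number of vertices can already span a submatrix of the interaction matrix with norm of order one. The mean-field equations hold only up to an error that does not vanish with $n$. Finally, degrees and couplings are unbounded.

\subsection{Results}
One step of Glauber dynamics picks a uniformly random vertex and resamples its spin from $\mu$, given all other spins. The mixing time $\Tmix$ is the number of steps after which the chain is within total variation distance $1/\mathrm e$ of $\mu$, from every initial state.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is $d_0$ such that the following holds for all $d\ge d_0$ and $0<\beta\le(1-\varepsilon)/\sqrt d$. With probability $1-o(1)$ over $G(n,d/n)$ and the couplings,
\[
\Tmix\le n^{1+d^{-4/5}} .
\]
\end{theorem}

Since $\varepsilon$ is arbitrary, the range can equally be written $\beta\le(1-\varepsilon)\brec(d)$. The conclusion fails on the other side of the threshold.

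\begin{theorem}\label{thm:lower}
For every $b>1$ there are $c>0$ and $d_0$ such that, for $d\ge d_0$, $\beta=b/\sqrt d$ and all large $n$, we have $\Pr[\Tmix\ge cn^2]\ge c$.
\end{theorem}

Theorem~\ref{thm:main} falls short of the full conjecture, which concerns every fixed $d>1$ and every $\beta<\brec(d)$. Our proof needs $d\ge d_0(\varepsilon)$. We also do not obtain the exponent $1+o(1)$, or superpolynomial mixing above the threshold.

\section{Approach}\label{sec:approach}

\subsection{Pinning and the TAP equations}
We reveal the spins of a sample in random order and bound the loss of variance and entropy along the way, as in \cite{ALO,CLV,CE}. Those works control all pinnings. We control only typical ones.

For large $d$, fixed points of belief propagation (BP) nearly solve the Thouless--Anderson--Palmer (TAP) equations. We show that, outside an exponentially unlikely set of pinnings, all approximate TAP solutions are close to each other and stable. For vectors with bounded entries this follows by comparison with the planted SK model, in the spirit of \cite{GT}. In the SK model we follow the scheme of \cite{OAI}, which combines a local volume estimate with a scalar entropy inequality, and we apply the Sudakov--Fernique inequality after conditioning, as in \cite{Cel}. Sparse vectors need a separate argument. A refinement of the Kahn--Szemer\'edi method \cite{FKS,FO} shows that they essentially see only a forest.

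\subsection{From stability to spectral independence}
Suppose that a pinned measure satisfies a Poincar\'e inequality with some constant $K$. Then BP messages started from a sample concentrate. If BP is stable, the covariance matrix is therefore close to the BP prediction, whose norm does not depend on $K$. Spectral independence in turn gives back a Poincar\'e inequality. We close this circle by an induction on the number of free vertices, which tolerates exponentially rare bad pinnings.

Test functions concentrated on rare events are handled by reweighting the pinning process. This is the second idea that we take from \cite{OAI}, where it is applied to Gaussian observations.

\subsection{Heavy vertices}
The preceding steps are carried out conditionally on the vertices with large degree or large couplings. We enclose these vertices in tree-shaped blocks defined by path weights, following \cite{DFFV,EZ24,LMRW}. We then switch their couplings on continuously and show that the Poincar\'e constant outside the blocks cannot double.

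\section{Basic Notions}

\subsubsection*{Conventions}
Except in Theorem~\ref{thm:lower}, we fix $\varepsilon\in(0,1/2]$ and assume $b:=\beta\sqrt d\le1-\varepsilon$. Let $V=[n]$, let $A$ be the adjacency matrix, and let $W_{ij}=\beta J_{ij}A_{ij}$. Constants $C,c$ depend only on $\varepsilon$ and on parameters fixed before $d$. Constants $C_d,c_d$ may also depend on $d$. A term $o_d(1)$ tends to $0$ as $d\to\infty$. The parameter $n$ is always chosen last, and ``w.h.p.'' means with probability $1-o(1)$ as $n\to\infty$.

For vectors we write $\ip vw=\frac1n\sum v_iw_i$, $\|v\|^2=\ip vv$ and $\|v\|_1=\frac1n\sum|v_i|$, while $|v|$ is the Euclidean norm. Products and functions of vectors are coordinatewise, and a vector $D$ is identified with a diagonal matrix. For matrices, $\|M\|$ is the operator norm, $\circ$ is the entrywise product, and $\|M\|_\square=\max_{p,p'\in\{\pm1\}^V}\ip p{Mp'}$. We put $(m\otimes m)v=\ip mvm$ and $\Av=\one\otimes\one$.

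\subsubsection*{Functional inequalities}
Let $\pi$ be a spin measure in which some vertices are pinned and the rest are \emph{free}. Let $\partial_if$ be half the difference of the values of $f$ at $x_i=+1$ and $x_i=-1$. Put $\nabla f=(\partial_if)_{i\text{ free}}$ and $\cE_\pi(f)=\pi(|\nabla f|^2)$. Product measures satisfy $\Var f\le\cE(f)$. If two measures agree pointwise up to a factor $e^t$, then so do $\Var$, $\Ent$ and $\cE$ (the Holley--Stroock principle).

\begin{lemma}\label{lem:trunc}
Suppose that $\Ent_\pi(g^2)\le K\cE_\pi(g)+an\,\pi(g^2)$ for all $g$. If $\pi(g^2)=1$, then $\pi\big((|g|-e^{an})_+^2\big)\le K\cE_\pi(g)/(an)$.
\end{lemma}
\begin{proof}
The function $g'=(|g|-e^{an})_+$ has support of measure at most $e^{-2an}$, so $\Ent(g'^2)\ge2an\,\pi(g'^2)$. Apply the hypothesis to $g'$ and use $\cE(g')\le\cE(g)$.
\end{proof}

\subsubsection*{The pinning process}
Fix a set of free vertices. Draw $x\sim\pi$ and reveal its spins on this set in an independent, uniformly random order. Let $\pi_k$ be the conditional law when $k$ vertices of the set remain. Then $\E\,\cE_{\pi_k}(f)\le\cE_\pi(f)$.

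Let $\Psi(\pi_k)$ be the largest eigenvalue of the correlation matrix of the $k$ remaining spins. Then $\Psi(\pi_k)\le k$. The chain rules for variance and entropy give
\begin{align}
\E[\Var_{\pi_{k-1}}f\mid\pi_k]&\ge(1-\Psi(\pi_k)/k)\Var_{\pi_k}f,\label{eq:varstep}\\
\E[\Ent_{\pi_{k-1}}f\mid\pi_k]&\ge\Ent_{\pi_k}f-\frac{\pi_k(f)}k\sum_i\frac{\Delta_i^2}{\Var_{\pi_k}x_i}.\label{eq:entstep}
\end{align}
Here $f\ge0$ in \eqref{eq:entstep}, $i$ runs over the remaining vertices, and $\Delta_i=\pi_k(fx_i)/\pi_k(f)-\pi_k(x_i)$.

\section{Block Partition \& Structural Properties}

\begin{definition}
A vertex $i$ is \emph{light} if $\sum_{j\sim i}J_{ij}^2\le(1+\varepsilon)d$ and $\sum_{j\sim i}(1+|J_{ij}|^{9/4})\le3d$. Otherwise it is \emph{heavy}. The light vertices form the \emph{core} $V_0$, and $U=V\setminus V_0$. The \emph{weight} of $i$ is $\omega(i)=0$ if $i$ is light, and $\omega(i)=1+\frac1d\sum_{j\sim i}(1+J_{ij}^2)$ if $i$ is heavy.
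\end{definition}

We write $M_0$ for the restriction of a matrix $M$ to $V_0$. Every light vertex satisfies
\begin{equation}\label{eq:light}
\deg i\le3d,\qquad\sum_jW_{ij}^2\le1-\varepsilon,\qquad\sum_j|W_{ij}|\le3\sqrt d,\qquad\max_j|W_{ij}|=o_d(1).
\end{equation}

Let $g_n\to\infty$ so slowly that, w.h.p., the cycles of length at most $g_n$ are vertex disjoint and $\sum|W_{ij}|\le\log\log n$ over their edges. We \emph{prune} the graph by deleting one edge of each such cycle, keeping $V_0$ and $\omega$ unchanged. Pruning changes $\mu$ pointwise by a polylogarithmic factor. It changes $W_0$ and $(W\circ W)_0$ by $o_d(1)$ in norm. Neither change affects any estimate below. From now on, Gibbs measures, paths and components refer to the pruned graph, except in Section~\ref{sec:pfTAP} and in the proof of Theorem~\ref{thm:lower}.

\begin{definition}
Let $\ell=\log^2d$. A path $P$ with $|P|$ vertices is \emph{heavy} if $\omega(P):=\sum_{i\in P}\omega(i)\ge|P|/\ell$. Let $U^+\supseteq U$ be the union of all heavy paths, and let $O=V\setminus U^+$. The components induced by $U^+$ are the \emph{blocks}.
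\end{definition}

For a vector $v$, define $\sigma_i(v)=(\sum_lW_{il}^2v_l^2)^{1/2}$.

\begin{theorem}\label{thm:structure}
For every $\eta>0$ there is $\delta_1>0$ such that, for all large $d$, the following hold w.h.p. The constant $C$ is absolute.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $\|\beta^2A-b^2\Av\|_\square\le C/\sqrt d$, \ $\max_i\sum_j|W_{ij}|=o(\log n)$, \ and $|U^+|+\sum_{i\in U}\sum_j|W_{ij}|\le e^{-\sqrt d}n$.
\item $\|W_0\|\le C$ and $\|(W\circ W-b^2\Av)_0\|=o_d(1)$.
\item If $\|v\|\le1$ and $v$ is supported on at most $\delta_1n$ core vertices, then $|\ip v{Wv}|\le\frac2n\sum_i|v_i|\sigma_i(v)+\eta$.
\item Every block is a tree, and every vertex of $O$ has at most one neighbour in each block.
\item Let $R$ be a uniformly random subset of $O$ of size $k_1=\lceil e^{-d}|O|/2\rceil$. With probability $1-o(1)$ over $R$, the set $U^+\cup R$ induces a forest in which every path has $|P|+\omega(P)\le d^{-6/7}\log n$.
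\end{enumerate}
\end{theorem}

The proof appears in Section~\ref{sec:pfstructure}.

\section{Stability of the TAP Equations}

Fix $x\in\{\pm1\}^V$ and a set $S\subseteq V$ of pinned vertices. For $y\in\R^V$, define $m=m(y)$ by $m_i=x_i$ on $S$ and $m_i=\tanh y_i$ elsewhere. Put
\[
q=\|m\|^2,\qquad\kappa=b^2(1-q),\qquad F(y)=y-Wm+\kappa m,\qquad\widetilde W=W+2b^2\,m\otimes m .
\]
Call $y$ a \emph{$\rho$-solution} if $\|F(y)\|_1\le\rho$ and $\|y\|\le C_0$, where $C_0$ is $3$ plus the constant in (P2). With $t=|S|/n$ and $g\sim N(0,1)$, let $q_S$ be the solution of
\begin{equation}\label{eq:qS}
q=t+(1-t)\,\E\tanh(b^2q+b\sqrt q\,g).
\end{equation}
We check in Section~\ref{sec:pfSK} that it is unique.

\begin{definition}
The pair $(x,S)$ is \emph{good}, with parameters $\delta_0,\delta,\rho$, if every $\rho$-solution satisfies the following.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item Both $\|m\|^2$ and $\ip mx$ are within $\delta$ of $q_S$.
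\item Let $D\in[0,1]^V$ vanish on $U$ and satisfy $\|D-(1-m^2)\|_1\le\delta_0$. Let $\Lambda_i=D_i\sum_jW_{ij}^2D_j$. Then
\[
\pm D^{1/2}\widetilde WD^{1/2}\preceq(1-\varepsilon^2/8)I+\Lambda .
\]
\end{enumerate}
Let $\cB$ be the set of pairs that are not good.
\end{definition}

Note that the $\rho$-solutions and condition (G2) depend on $x$ only through $x_S$.

\begin{theorem}\label{thm:TAP}
There is $\delta_0>0$ with the following property. For every $\delta>0$ there are $\rho,c_0>0$ such that, for all large $d$, w.h.p.
\begin{equation}\label{eq:bad}
\sum_{S\subseteq V}\binom n{|S|}^{-1}\mu\{x:(x,S)\in\cB\}\le e^{-c_0n}.
\end{equation}
\end{theorem}

The proof appears in Section~\ref{sec:pfTAP}. It is essential that $\delta_0$, $\rho$ and $c_0$ do not depend on $d$.

\section{Functional Inequalities for the Core}

Fix $\delta>0$, small enough in terms of $\varepsilon$ for Lemma~\ref{lem:resolvent} below. This fixes $\rho$ and $c_0$. In Sections 6--8 we consider an instance that satisfies (P1)--(P5) and \eqref{eq:bad}.

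A \emph{core measure} is an Ising measure $\nu$ on $V_0$ with couplings $W$ and a field $h$ such that $\|h\|\le\rho/2$ and $\|h\|_\infty\le d$, conditioned on the spins of a set $S\subseteq V_0$. We extend its configurations by $x_U=\one$. By \eqref{eq:light}, all its free spins have variance at least $c_d$.

\begin{definition}
A core measure $\nu$ is \emph{stable} if $\nu\{x:(x,S)\in\cB\}\le\delta$. It is \emph{safe} if the pinning process on all its free vertices satisfies $\Pr[\nu_k\text{ is not stable}]\le e^{-c_0n/4}$ for every $k$.
\end{definition}

\begin{theorem}\label{thm:core}
Let $\nu$ be a safe core measure.
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $a>0$ there is $K=K(a,d)$ such that $\Ent_\nu(g^2)\le K\cE_\nu(g)+an\,\nu(g^2)$ for all $g$.
\item If $\nu$ has at least $\sqrt n$ free vertices, then $\Var_\nu f\le d^C\cE_\nu(f)$ for all $f$.
\end{enumerate}
\end{theorem}

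The proof appears in Section~\ref{sec:pfcore}.

\section{Fast Mixing of Glauber Dynamics -- Proof of Theorem \ref{thm:main}}

Run the pinning process for $\mu$ on the set $O$, until $k_1$ vertices remain. Put $\delta_2=\min(\rho/4,c_0/20)$. Let $h$ be supported on $O$ with $\|h\|_\infty\le\delta_2$, and let $t\in[0,1]$. We obtain $\mu_k^{h,t}$ from $\mu_k$ by adding the field $h$ and multiplying the couplings of all edges that meet $U$ by $t$. By (P1) and \eqref{eq:light}, $\mu_k^{h,t}(\cdot\mid x_U)$ is a core measure. Call $\mu_k$ \emph{regular} if this core measure is safe for all $h$, $t$ and $x_U$.

\begin{lemma}\label{lem:regular}
For every $k$, $\Pr[\mu_k\text{ is not regular}]\le e^{-c_0n/3}$.
\end{lemma}
\begin{proof}
Let $S$ be the pinned set of $\mu_k$. Let $S_j$ be a uniformly random set of size $j$ with $S\subseteq S_j\subseteq V_0$, and put $\Upsilon=\sum_j\Pr[(x,S_j)\in\cB\mid\mu_k]$, where $x\sim\mu_k$.

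Unconditionally, $S_j$ is independent of $x\sim\mu$, and its law is invariant under permutations of $O$. By (P1) and Stirling's formula,
\[
\Pr[S_j=T]\le\binom{|O|}{|T\cap O|}^{-1}\le e^{o_d(1)n}\binom n{|T|}^{-1}.
\]
So \eqref{eq:bad} and Markov's inequality give $\Upsilon\le e^{-c_0n/2}$, except with probability $e^{-c_0n/3}$.

By (P1), each of the core measures $\nu$ in question has density at most $e^{(2\delta_2+o_d(1))n}$ with respect to $\mu_k$. Hence $\Pr[\nu_j\text{ is not stable}]\le\delta^{-1}e^{(2\delta_2+o_d(1))n}\Upsilon\le e^{-c_0n/4}$ for every $j$.
\end{proof}

The next two statements are proved in Section~\ref{sec:remaining}.

\begin{proposition}\label{prop:reinsert}
If $k\ge k_1$ and $\mu_k$ is regular, then for every $h$ as above the covariance matrix of $x_O$ under $\mu_k^{h,1}$ has norm at most $d^C$.
\end{proposition}

\begin{lemma}\label{lem:terminal}
If the set $R$ of free vertices of $O$ is as in {\rm(P5)}, then $\Ent_{\mu_{k_1}}(g^2)\le n^{d^{-5/6}}\cE_{\mu_{k_1}}(g)$ for all $g$.
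\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Bounded functions.} Let $\mu_k$ be regular. By Proposition~\ref{prop:reinsert},
\[
\log\mu_k\big(e^{h\cdot(x-\mu_k(x))}\big)\le d^C|h|^2
\]
for all $h$ as above. Let $f\ge0$ with $\mu_k(f)=1$, and let $\Delta\in[-2,2]^O$ be as in \eqref{eq:entstep}. The variational formula for entropy gives $h\cdot\Delta\le\Ent_{\mu_k}f+d^C|h|^2$. Taking $h=c_d\Delta$, we get $|\Delta|^2\le C_d\Ent_{\mu_k}f$.

Now let $f=g^2$ be arbitrary. Since $\Ent f\le\|f\|_\infty$, inequality \eqref{eq:entstep} and Lemma~\ref{lem:regular} give
\[
\E\Ent_{\mu_{k-1}}f\ge(1-C_d/k)\,\E\Ent_{\mu_k}f-e^{-c_0n/3}\|f\|_\infty .
\]
We iterate down to $k_1\ge c_dn$. For every fixed $R$ we have $\E[\Ent_{\mu_{k_1}}f\mid R]\le\Ent_\mu f$. So (P5) and Lemma~\ref{lem:terminal} give $\E\Ent_{\mu_{k_1}}f\le n^{d^{-5/6}}\cE_\mu(g)+o(1)\Ent_\mu f$. Altogether,
\begin{equation}\label{eq:boundedLSI}
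\Ent_\mu(g^2)\le C_d\,n^{d^{-5/6}}\cE_\mu(g)+C_d\,ne^{-c_0n/3}\|g\|_\infty^2 .
\end{equation}

\emph{General functions.} Put $a=c_0/10$. By Lemma~\ref{lem:regular}, the unpinned measure $\mu$ is regular. Decompose the entropy by conditioning on $x_U$, and apply Theorem~\ref{thm:core}(a) with $a/2$. The entropy of $\mu(g^2\mid x_U)$ is at most $\mu(g^2)\log(1/\min\mu(x_U))$, which is $o_d(1)n\,\mu(g^2)$ by (P1). So $\mu$ satisfies the hypothesis of Lemma~\ref{lem:trunc} with $K=C_d$.

Let $g\ge0$ with $\mu(g^2)=1$, and let $g_1=\min(g,2e^{an})$. Entropy is subadditive, $\log(1/\min\mu)\le C_dn$, and $g^2-g_1^2\le4(g-e^{an})_+^2$. Hence
\[
\Ent(g^2)\le\Ent(g_1^2)+C_dn\,\mu(g^2-g_1^2)\le\Ent(g_1^2)+C_d\cE(g).
\]
Apply \eqref{eq:boundedLSI} to $g_1$, and undo the pruning by the Holley--Stroock principle. For the original measure we obtain
\begin{equation}\label{eq:finalLSI}
\Ent_\mu(g^2)\le n^{d^{-5/6}+o(1)}\cE_\mu(g)+o(1)\,\mu(g^2).
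\end{equation}

\emph{Mixing.} Let $f_t$ be the density of the chain at time $t$, and let $H_t=\Ent_\mu f_t$. Write $\Ent_i$ and $\Var_i$ for entropy and variance given all spins but $x_i$. Convexity, the inequality $\Ent_if\ge\Var_i\sqrt f$, and the second bound in (P1) give
\[
H_t-H_{t+1}\ge\frac1n\sum_i\mu(\Ent_if_t)\ge n^{-1-o(1)}\cE_\mu(\sqrt{f_t})\ge n^{-1-d^{-5/6}-o(1)}(H_t-o(1)).
\]
Since $H_0\le C_dn$, we have $H_t=o(1)$ at $t=\lfloor n^{1+d^{-4/5}}\rfloor$. Pinsker's inequality concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:core}}\label{sec:pfcore}

\subsection{Belief propagation}
In the first three subsections, $\nu$ is a stable core measure. Thus every $\rho$-solution satisfies (G2), as well as
\begin{equation}\label{eq:nishi}
\big|\|m\|^2-q_S\big|\le\delta,\qquad|\ip m{\nu(x)}-q_S|\le3\delta .
\end{equation}

A \emph{message vector} assigns to each directed core edge $i\to j$ a number $u_{ij}$ with $|u_{ij}|\le|W_{ij}|$. Its norm is given by $\|u\|^2=\frac1n\sum u_{ij}^2$. It defines $y_i=h_i+\sum_ju_{ji}$ on $V_0$ and $y=0$ on $U$. We put $m(u)=m(y)$ and $D=(1-m^2)\one_{V_0}$. The BP map is
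\[
\Phi(u)_{ij}=\artanh\big(\tanh W_{ij}\cdot\tanh(y_i-u_{ji})\big)\ \ (i\notin S),\qquad\Phi(u)_{ij}=W_{ij}x_i\ \ (i\in S).
\]
Its Jacobian has the form $(\cJ p)_{ij}=a_{ij}\sum_{l\ne j}p_{li}$, with $|a_{ij}|\le|W_{ij}|$. Taylor expansion gives
\begin{equation}\label{eq:taylor}
\Phi(u)_{ij}=W_{ij}(m_i-D_iu_{ji})+O(|W_{ij}|^3),\qquad a_{ij}=D_iW_{ij}(1+2m_iu_{ji})+O(|W_{ij}|^3).
\end{equation}

Call $u$ \emph{$\gamma$-fixed} if $\|u-\Phi(u)\|\le\gamma$. In that case, two applications of \eqref{eq:taylor} give
\[
u_{ji}=W_{ij}m_j-W_{ij}^2D_jm_i+O(|W_{ij}|^3),
\]
up to an error of norm $2\gamma$. Sum over $j$ and use (P1), (P2) and \eqref{eq:light}. We find $\gamma_0=\gamma_0(d)>0$ such that $y$ is a $\rho$-solution whenever $u$ is $\gamma_0$-fixed.

We use the weighted Ihara--Bass reduction \cite{WF}. To solve $(I-z\cJ)p=f$, put $P_i=\sum_lp_{li}$. The two equations of an edge give
\[
p_{ij}=\frac{za_{ij}P_i-z^2a_{ij}a_{ji}P_j+f_{ij}-za_{ij}f_{ji}}{1-z^2a_{ij}a_{ji}} .
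\]
Summing over $i$ yields a linear system for $P$, whose matrix $H(z)$ has entries
\[
H(z)_{jj}=1+\sum_i\frac{z^2a_{ij}a_{ji}}{1-z^2a_{ij}a_{ji}},\qquad H(z)_{ji}=-\frac{za_{ij}}{1-z^2a_{ij}a_{ji}} .
\]
The same calculation shows that the linearised fixed point equation, under a change $\dot h$ of the field, is $H(1)\dot y=\dot h$.

\begin{lemma}\label{lem:resolvent}
Let $\delta$ and $\gamma_0$ be small enough. Let $u,u'$ be $\gamma_0$-fixed with $\|m(u)-m(u')\|\le7\sqrt\delta$, and let $\cJ$ be the average of the Jacobian over the segment $[u,u']$. Then $\|H(z)^{-1}\|\le C$ and $\|(I-z\cJ)^{-1}\|\le C_d$ for all complex $|z|\le1$.
\end{lemma}
\begin{proof}
Let $m=m(u)$, and let $D$ be averaged over the segment. Each coordinate of $m(\cdot)$ is monotone on the segment. So $\|D-(1-m^2)\|_1\le\delta_0$ for small $\delta$, and \eqref{eq:taylor} gives
\[
a_{ij}=D_i(W_{ij}+2W_{ij}^2m_im_j)+N_{ij},\qquad|N_{ij}|\le5W_{ij}^2,\qquad\frac1n\sum|N_{ij}|\le C\sqrt\delta .
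\]
To bound $\ip p{Np'}$ for unit vectors $p,p'$, split both vectors at height $M$. The two bounded parts contribute at most $CM^2\sqrt\delta$. The other parts have $\|\cdot\|_1\le1/M$, so by (P2) they contribute at most $C/M+o_d(1)$. Thus $\|N\|\le C\delta^{1/6}$. By (P2) and \eqref{eq:light}, $H(z)$ differs in norm by at most $C\delta^{1/6}$ from
\[
\widehat H(z)=I+z^2\Lambda-z\widetilde W_0D .
\]

For a complex unit vector $w$, the quadratic form of $I+z^2\Lambda-zD^{1/2}\widetilde W_0D^{1/2}$ equals $1+\lambda z^2-pz$. Here $0\le\lambda\le1-\varepsilon$, and $p$ is real with $|p|\le1+\lambda-\varepsilon^2/8$ by (G2). Such a polynomial has no zero in the closed unit disc (compare \cite{FM}). By compactness its modulus there is at least $c$. So this matrix has an inverse of norm at most $1/c$.

The Woodbury identity, with $\|(I+z^2\Lambda)^{-1}\|\le1/\varepsilon$ and $\|\widetilde W_0\|\le C$, now gives $\|\widehat H(z)^{-1}\|\le C$. This constant does not depend on $\delta$. The first claim follows for small $\delta$, and the second follows from the reduction above.
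\end{proof}

\subsection{Locally stationary measures have the right mean}
For a configuration $x$, put $u^0_{ij}=W_{ij}x_i$, $u^{k+1}=\Phi(u^k)$ and $m^k=m(u^k)$. The girth tends to infinity, so BP is exact at every fixed depth:
\[
m^k_i=\nu\big(x_i\mid x_l:\operatorname{dist}(l,i)>k\big).
\]

\begin{lemma}\label{lem:macro}
For every $a>0$ there is $\gamma=\gamma(a,d)>0$ such that $\|\nu(g^2x)-\nu(x)\|\le a$ whenever $\nu(g^2)=1$ and $\cE_\nu(g)\le\gamma n$. Consequently $\Psi(\nu)=o(n)$, uniformly over stable $\nu$.
\end{lemma}
\begin{proof}
Fix a large $r$ and an edge $ij$. The law of $(x_i,x_j)$, given the spins at distance at least $k$ from the edge, is a reverse martingale in $k$. The message $u^k_{ij}$ is a $C_d$-Lipschitz function of this law. Hence $\sum_{k=1}^r(u^{k+1}_{ij}-u^k_{ij})^2$ has conditional expectation at most $C_d$, given the spins at distance more than $r$ from the edge.

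Let $B$ be a set of at most $C_d^r$ vertices and let $\phi$ be bounded. The Cauchy--Schwarz inequality and the Poincar\'e inequality on $B$ give
\[
\big|\nu\big(g^2(\phi-\nu(\phi\mid x_{B^c}))\big)\big|\le2\|\phi\|_\infty\,\nu\big(\Var(g\mid x_{B^c})\big)^{1/2}\le C_{d,r}\|\phi\|_\infty\Big(\sum_{l\in B}\nu((\partial_lg)^2)\Big)^{1/2}.
\]
Apply this to the sums above and to the spins $x_i$, and average. For some $k\le r$ we get
\[
\nu\big(g^2\|u^{k+1}-u^k\|^2\big)\le C_d/r+C_{d,r}\sqrt\gamma,\qquad\|\nu(g^2x)-\nu(g^2m^k)\|_1\le C_{d,r}\sqrt\gamma,
\]
where the coordinates in $U$ are ignored. Let $\gamma'\le\gamma_0$ be given, and choose $r$ large and then $\gamma$ small. On $V_0$, the vector $\nu(g^2x)$ is then within $\gamma'$ of an average of vectors $m(u)$ with $u$ being $\gamma'$-fixed.

Take $g=1$. By \eqref{eq:nishi} we get $\|\nu(x)\|^2\le q_S+2\delta$. Using \eqref{eq:nishi} again, every $\rho$-solution has $\|m-\nu(x)\|^2\le9\delta$. So Lemma~\ref{lem:resolvent} applies to any two $\gamma'$-fixed vectors $u,u'$. Since $(I-\cJ)(u-u')$ has norm at most $2\gamma'$, we get $\|u-u'\|\le C_d\gamma'$. This proves the first claim.

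For the second, let $|v|=1$ and $g^2=1+v\cdot(x-\nu(x))/(4\sqrt n)$. Then $\cE(g)=O(1/n)$, and the mean moves by $\Cov(x)v/(4\sqrt n)$. Hence $|\Cov(x)v|\le4an$.
\end{proof}

\subsection{A Poincar\'e inequality improves itself}
Define the \emph{defect}
\[
\zeta_K(\nu)=\sup\{\Var_\nu f-K\cE_\nu(f):\ |\nabla f|\le1\text{ everywhere}\}\ge0 .
\]

\begin{lemma}\label{lem:SI}
There is $A_*=A_*(\varepsilon)$ with the following property. For every $K\ge1$ there is $\zeta=\zeta(K,d)>0$ such that $\zeta_K(\nu)\le\zeta$ implies $\Psi(\nu)\le A_*$.
\end{lemma}
\begin{proof}
Let $r$ be large in terms of $K$ and $d$. Put $k_0=\lceil\sqrt r\rceil$ and $\zeta=e^{-r^2}/4$. Terms $o_r(1)$ are uniform in $n$ and $\nu$.

\emph{Concentration of messages.} Let $|\nabla f|\le1$, and let $s$ be at least the median of $f$. Apply the hypothesis to $\min((f-s)_+,2\sqrt K)$. This gives
\[
\nu(f\ge s+2\sqrt K)\le\tfrac12\nu(f>s-2)+\zeta/2 .
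\]
By iteration, $f$ exceeds its median by $Ct\sqrt K$ with probability at most $2^{-t}+\zeta$, for $t\ge1$.

Let $\Theta_{le}$ be the product of $|W|$ along the path that starts at $l$ and ends with the directed edge $e$. The message $u^k_e$ depends only on the spins $x_l$ for which this path has $k+1$ edges, and $|\partial_lu^k_e|\le\Theta_{le}$. By \eqref{eq:light}, $|\nabla u^k_e|^2\le(1-\varepsilon)^k$.

Let $\nu^{ij}$ be $\nu$ with the edge $ij$ removed. Its density with respect to $\nu$ is at most $\mathrm e^2$. Under $\nu^{ij}$, the mean of $\tanh u^k_{ij}$ is $\tanh W_{ij}\cdot\nu^{ij}(x_i)$ for every $k$. Call this number $\tanh u^*_{ij}$. It follows that
\begin{equation}\label{eq:conc}
\nu(|u^k_e-u^*_e|>1/r)\le e^{-r^2}\qquad(k_0\le k\le r).
\end{equation}
In particular $u^*$ is $(C_d/r)$-fixed, and $m(u^*)_i=\nu(x_i)+o_r(1)$ on $V_0$.

\emph{Products of Jacobians.} Apply Lemma~\ref{lem:resolvent} with $u=u'=u^*$. The resolvent of $\cJ^*=\Phi'(u^*)$ is bounded on a disc of radius $1+c_d$, so the powers of $\cJ^*$ decay exponentially. Hence $\cJ^*$ is a strict contraction in a $C_d$-equivalent norm, and so is every matrix within $C_d/r$ of it.

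For $k\ge k_0$, let $\tilde u^k$ be $u^k$ with each coordinate clipped to within $1/r$ of $u^*$. For $k<k_0$, let $\tilde u^k=u^k$. For some $\varrho=\varrho(d)<1$ and all $x$,
\begin{equation}\label{eq:prod}
\|\Phi'(\tilde u^{r-1})\cdots\Phi'(\tilde u^k)\|\le C_d^{1+(k_0-k)_+}\varrho^{r-k}.
\end{equation}
The derivatives of $m^r$ with respect to $u^k$ or $h$ have at most $C_d^r$ nonzero entries in each row and column, each of size at most $C_d^r$. By \eqref{eq:conc}, clipping changes a given entry with probability at most $C_d^re^{-r^2}$. So clipping changes the image of any fixed unit vector, under such a matrix or its transpose, by at most $C_d^re^{-r^2}$ in mean square.

\emph{The covariance matrix.} Conditioning row $i$ on the spins at distance more than $r$ from $i$ gives
\begin{equation}\label{eq:covsplit}
\Cov(x)=\nu(\partial m^r/\partial h)+\Cov(m^r,x).
\end{equation}
By the chain rule, $\partial m^r/\partial h$ is a sum over the step $k$ at which $h$ enters. After clipping, \eqref{eq:prod} shows that the terms with $k\le k_0$ total $o_r(1)$, and that the others are dominated by a geometric series in $r-k$. Each of the latter is within $o_r(1)$ of the corresponding term at $u^*$. The first matrix in \eqref{eq:covsplit} is therefore $D(u^*)H(1)^{-1}+o_r(1)$ in norm.

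For the second matrix, let $|v|=1$, $f=v\cdot m^r$ and $p^k=(\partial m^r/\partial u^k)^{\mathsf T}v$. Flipping $x_l$ changes $u^k_e$ by at most $2\Theta_{le}$. Linearising the next BP step makes an error $O(\Theta_{le}^2)$ on each successor of $e$, and the same holds for the final map $u^r\mapsto m^r$. The matrix $(\Theta_{le}^2)$, restricted to paths with $k+1$ edges, has row and column sums at most $(1-\varepsilon)^k$, and hence norm at most $(1-\varepsilon)^k$. Telescoping over $k$ gives
\[
|\nabla f|\le C_d\sum_{k=0}^r(1-\varepsilon)^k|p^k|+C_d(1-\varepsilon)^r .
\]
By \eqref{eq:prod}, $\nu(|p^k|^2)\le C_d^{k_0}\varrho^{2(r-k)}+C_d^re^{-r^2}$. So $\cE(f)=o_r(1)$. Also $|\nabla f|\le C_d^r$ everywhere, so the hypothesis gives $\Var f\le K\cE(f)+C_d^{r}\zeta=o_r(1)$. It also gives $\|\Cov(x)\|\le K+1$. Hence $\|\Cov(m^r,x)\|=o_r(1)$.

We have shown that $\Cov(x)=D(u^*)H(1)^{-1}+o_r(1)$, and $D(u^*)_i=\Var x_i+o_r(1)$. Divide row $i$ by $\Var x_i\ge c_d$ and restrict to the free vertices. The result is similar to the correlation matrix, and its norm is at most $\|H(1)^{-1}\|+1\le C$.
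\end{proof}

\subsection{Proof of part (a)}
Put $c=c_0/4$ and normalise $\nu(g^2)=1$. The entropy is always at most $C_dn$. So it suffices to find $\gamma>0$ such that $\cE(g)\le\gamma n$ implies $\Ent(g^2)\le an$.

Let $\mathbb Q$ be the law of the pinning process when $x\sim g^2\nu$. Let $H_k=\Ent_\nu(g^2)-\E\Ent_{\nu_k}(g^2)$. This is the relative entropy of $\mathbb Q$ with respect to the original process, up to the time when $k$ vertices remain. Since $\nu$ is safe,
\[
\mathbb Q[\nu_k\text{ is not stable}]\le(H_k+1)/(cn).
\]
Moreover, $\cE_{\nu_k}(g)/\nu_k(g^2)$ has $\mathbb Q$-mean at most $\gamma n$. Let $a'>0$, and let $\gamma'=\gamma(a',d)$ be as in Lemma~\ref{lem:macro}. By \eqref{eq:entstep},
\[
H_{k-1}\le H_k+\frac{C_dn}k\Big(a'^2+\frac\gamma{\gamma'}+\frac{H_k+1}{cn}\Big).
\]
Choose $\theta$ so small that the entropy remaining at $k\le\theta n$, which is at most $C_d\theta n$, is below $an/2$. Gr\"onwall's inequality gives $H_{\lfloor\theta n\rfloor}\le C_{d,\theta}(a'^2+\gamma/\gamma'+1/n)n$. This is at most $an/2$ if we choose $a'$ small and then $\gamma$ small. \qed

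\subsection{Proof of part (b)}
Put $\theta=d^{-2}$. Let $\pi$ be any core measure with $k$ free vertices, and let $j\le\theta k$. We first claim, as in \cite{CLV}, that
\[
\E\Var_{\pi_j}f\le C\cE_\pi(f).
\]
Indeed, by (P2) and comparison with a product measure, a free component of size $s$ has Poincar\'e constant at most $e^{Cs}$. A given vertex lies in a free component of $\pi_j$ of size $s$ with probability at most $(3\mathrm ed)^{s-1}\theta^s$, independently of $x$. The claim follows by tensorisation.

For $k\ge4A_*/\theta$, iterating \eqref{eq:varstep} down to $\lfloor\theta k\rfloor$ now gives
\begin{equation}\label{eq:iterate}
\Var_\pi f\le d^C\Big(\cE_\pi(f)+\sum_{j\le k}\E\Big[\frac{\Psi(\pi_j)}j\one\{\Psi(\pi_j)>A_*\}\Var_{\pi_j}f\Big]\Big).
\end{equation}
Comparing with the measure in which the edges at one vertex are removed, we also have $\Var_\pi f\le C_d(\cE_\pi(f)+\E\Var_{\pi_{k-1}}f)$. Apply \eqref{eq:iterate} to $\pi_{k-1}$. We see that \eqref{eq:iterate} holds with some $K=K(d)$ in place of $d^C$, and with the sum restricted to $j<k$. After enlarging $K$, this version holds for the boundedly many small $k$ as well.

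Fix this $K$, take $\zeta$ from Lemma~\ref{lem:SI}, and put $s_k=\E\,\zeta_K(\nu_k)$. Let $|\nabla f|\le1$ and $a>0$. Suppose that $\nu_j$ is stable and $\Psi(\nu_j)>A_*$. Then $\zeta_K(\nu_j)>\zeta$, so
\[
\Var_{\nu_j}f\le K+\zeta_K(\nu_j)\le(1+K/\zeta)\,\zeta_K(\nu_j).
\]
Also $\Psi(\nu_j)\le\min(j,an)$ by Lemma~\ref{lem:macro}. If $\nu_j$ is not stable, we use $\Var f\le n^2$. Taking the supremum over $f$, and then expectations, we get
\[
s_k\le C_d\sum_{j<k}\min(1,an/j)\,s_j+C_dn^3e^{-cn},
\]
where $C_d$ does not depend on $a$. By Gr\"onwall's inequality, $s_k\le C_dn^3\exp\big(C_d\,an(2+\log(1/a))-cn\big)$. For small $a$ this is at most $e^{-cn/2}$.

By Lemma~\ref{lem:SI} and Markov's inequality, $\Pr[\Psi(\nu_k)>A_*]\le e^{-cn/3}$ for all $k$. Returning to \eqref{eq:iterate}, we get
\[
\Var_\nu f\le d^C\cE_\nu(f)+e^{-cn/4}\|f\|_\infty^2 .
\]
Finally, let $f$ have mean $0$ and variance $1$, and let $f_1$ be $f$ clipped at $\pm e^{cn/16}$. Part (a) and Lemma~\ref{lem:trunc} give $\nu((f-f_1)^2)\le C_d\cE(f)/n$. Thus $1\le(2d^C+o(1))\cE(f)+o(1)$, which proves (b). \qed

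\section{Proof of Theorem \ref{thm:TAP}}\label{sec:pfTAP}

\subsection{A test on bounded vectors}
Put $z_0=1+\varepsilon/2$, and fix $M,M'\ge1$. Let $\xi$ be a random vector with independent symmetric coordinates bounded by $M'$, and let $\chi_i=\E\xi_i^2$. Given $x$, $S$ and a symmetric matrix $W$, define the \emph{violation} $\Vi(y)$ as the largest of the three numbers
\[
\big|\|m\|^2-q_S\big|,\qquad|\ip mx-q_S|,
\]
\begin{equation}\label{eq:test}
\max_{z,w}\Big[z\ip v{\widetilde Wv}+2z\ip\xi v-\|w\|^2-z^2\kappa\|v\|^2-z^2\ip D\chi\Big].
\end{equation}
In \eqref{eq:test}, $D=1-m^2$ and $v=D^{1/2}w$. The maximum is over $z=\pm z_0$ and over $w$ with $\|w\|\le1$ and $\|w\|_\infty\le M$.

Let $X$ be a GOE matrix with off-diagonal variance $b^2/n$, independent of $\xi$. The following estimate for the planted SK model is proved in Section~\ref{sec:pfSK}.

\begin{proposition}\label{prop:SK}
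For all $\eta,M,M'$ there is $\rho>0$ such that the following holds for $x=\one$ and $W=b^2\Av+X$. With probability $1-o(1)$, uniformly in $b$, $S$ and the law of $\xi$, every $\rho$-solution has $\Vi(y)\le\eta$.
\end{proposition}

We transfer it to the sparse model. Condition on a graph that satisfies the first bound in (P1). The \emph{planted law} $\Pr_x$ tilts the couplings by $e^{x^{\mathsf T}Wx/2}$. Under it, $W_{ij}$ has mean $\beta^2x_ix_j$ and variance $\beta^2$ on each edge. Define\[
\Xi(W,\xi)=\max_{\|y\|\le C_0}\big[\Vi(y)-L\|F(y)\|_1\big].
\]
This function is $C(L+M^2)$-Lipschitz in $W$ for the norm $\|\cdot\|_\square$.

For $T\subseteq V$, let $W^{(T)}$ be $W$ with the rows and columns of $T$ set to zero. For $\hat v$ supported on $T$, put
\begin{equation}\label{eq:xi}
\xi_i=(W\hat v)_i\,\one\{i\notin T,\ |(W\hat v)_i|\le M'\}.
\end{equation}
Let $\chi_i$ be the mean of $\xi_i^2$ over uniformly random signs of the couplings, given their absolute values. Then $\chi_i\le\min(M'^2,\sigma_i(\hat v)^2)$, and $\chi=0$ on $T$.

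\begin{lemma}\label{lem:transfer}
For all $\eta,M,M'$ there are $L,c,t_0>0$ such that, for large $d$, all $x,S$, all $|T|\le t_0n$ and all $\hat v$ supported on $T$, we have $\Pr_x[\Xi(W^{(T)},\xi)>4\eta]\le e^{-cn}$.
\end{lemma}
\begin{proof}
By a gauge transformation we may take $x=\one$. In Proposition~\ref{prop:SK} we always have $\Vi\le C(1+\|X\|)$. So we can choose $L$ such that $\E\,\Xi(b^2\Av+X,\xi)\le2\eta$.

Next let $W'$ have the sparse planted law, independently of $\xi$. We claim that $\E\,\Xi(W',\xi)\le2\eta+o_d(1)$. By (P1), the means of $W'$ and $b^2\Av+X$ are $O(d^{-1/2})$ apart in $\|\cdot\|_\square$. Write $-\|F\|_1=\min_{p\in\{\pm1\}^V}\ip p{-F}$, and round $y$ and $w$ to a grid of mesh $1/d$, at a cost $o_d(1)$. In both models $\Xi$ becomes a max--min of a Gaussian array with $N=e^{O(n\log d)}$ entries.

By (P1) again, the covariances of the two arrays differ by at most $\gamma=C/(n\sqrt d)$. Replace max and min by their soft versions at inverse temperature $\lambda$. This costs $O(\log N/\lambda)$, and the second derivatives of the resulting function have total absolute value $O(\lambda)$. Gaussian interpolation thus bounds the difference of the expectations by $O(\log N/\lambda+\lambda\gamma)$. For the best $\lambda$ this is $o_d(1)$, which proves the claim.

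Now consider the hybrid law in which the edges meeting $T$ are not tilted, and condition on the absolute values of their couplings. Then $\xi$ has independent symmetric coordinates and is independent of $W^{(T)}$. By (P1), $\beta^2$ times the number of edges meeting $T$ is at most $(t_0+o_d(1))n$. A union bound over sign vectors gives $\E\|W'-W'^{(T)}\|_\square\le C\sqrt{t_0}+o_d(1)$. Hence $\E\,\Xi(W^{(T)},\xi)\le3\eta$ for small $t_0$.

As a function of the underlying standard Gaussians, $\Xi$ is $C/\sqrt n$-Lipschitz. Changing one coordinate of $\xi$ changes it by at most $C/n$. Gaussian concentration and McDiarmid's inequality bound the hybrid probability by $e^{-4cn}$, with $c$ independent of $t_0$. The planted law has density with second moment at most $e^{(t_0+o_d(1))n}$ with respect to the hybrid law. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{From the planted law to $\mu$}
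Given the graph, (P1) implies that, for uniform $\sigma\in\{\pm1\}^V$,
\[
\frac{\E Z^2}{(\E Z)^2}=\E_\sigma\exp\Big(\beta^2\sum_{ij\in E}\sigma_i\sigma_j\Big)\le e^{o_d(1)n}\,\E_\sigma e^{b^2n\ip\sigma\one^2/2}\le e^{o_d(1)n}.
\]
The function $\log Z$ is $\sqrt n$-Lipschitz in the couplings. The Paley--Zygmund inequality and Gaussian concentration give $Z\ge e^{-o_d(1)n}\E Z$ w.h.p. Therefore, by Markov's inequality, any coupling-dependent set of pairs that contains each $(x,S)$ with $\Pr_x$-probability at most $e^{-2c_0n}$ satisfies \eqref{eq:bad} w.h.p.

It remains to give a family of the tests of Lemma~\ref{lem:transfer}, with exponentially small total failure probability, such that on (P1)--(P3) every pair that passes them is good. For (G1), take $T=\emptyset$, $\eta=\delta/5$ and $\rho\le\eta/L$.

\subsection{Verification of (G2)}
Let $\eta$ be small in terms of $\varepsilon$. In this subsection, $O(\eta)$ hides only absolute constants. Put $j_*=\lceil\eta^{-2}\rceil$ and choose $1=M_1<\dots<M_{j_*+1}$ inductively, as follows.

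Given $M_j$, apply Lemma~\ref{lem:transfer} with $M=M_j$ and $M'=M_j/\eta$. Use its test for every $T$ with $|T|\le n/M_{j+1}^2$, and for every $\hat v$ in an $\eta$-net of the unit ball on $T$. Take $M_{j+1}\ge1/\eta$ so large that
\begin{itemize}
\item $M_{j+1}^{-2}\le\min(t_0,\delta_1)$, where $\delta_1$ is as in (P3);
\item there are at most $e^{cn/2}$ such tests;
\item replacing $W^{(T)}$ by $W$ changes $\Xi$ by at most $\eta$.
\end{itemize}
The last item is possible because (P1) and (P2) give $\|W-W^{(T)}\|_\square\le C\sqrt{|T|/n}+o_d(1)$. Finally, choose $\rho$ and $\delta_0$ small in terms of all these parameters. If $(x,S)$ passes the tests, then every $\rho$-solution has violation at most $6\eta$ in each of them.

Let $D$ be as in (G2). Let $\|w\|=1$, $v=D^{1/2}w$ and $z=\pm z_0$. We may assume that $w$ is supported on $V_0$. We claim that
\begin{equation}\label{eq:zform}
z\ip v{\widetilde Wv}\le1+z^2\ip D{\sigma(v)^2}+O(\eta).
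\end{equation}
For some $j$, the part of $w$ with $M_j<|w_i|\le M_{j+1}$ has norm at most $\eta$. By (P2) we may discard it. Write the rest as $w'+w''$, where $\|w'\|_\infty\le M_j$ and $w''$ is supported on a set $T$ with $|T|\le n/M_{j+1}^2$. Split $v=v'+v''$ accordingly. Then $\sigma(v)^2=\sigma(v')^2+\sigma(v'')^2$ and $|\ip m{v''}|\le\eta$.

For the sparse part, (P3) and the inequality $2z_0|v''_i|\sigma_i\le w_i''^2+z^2D_i\sigma_i^2$ give
\[
z\ip{v''}{Wv''}\le\|w''\|^2+z^2\ip{D\one_T}{\sigma(v'')^2}+O(\eta).
\]
For the cross term, take a net point $\hat v$ near $v''$ and define $\xi$ by \eqref{eq:xi}. The truncation in \eqref{eq:xi} costs at most $M_j\|W_0\hat v\|^2/M'$. So $\ip{v'}{Wv''}=\ip{v'}\xi+O(\eta)$.

Now apply \eqref{eq:test} to $w'$. Since $w'$, $\xi$ and $\chi$ are bounded, replacing $1-m^2$ by $D$ costs $O(\eta)$ for small $\delta_0$. Thus
\[
z\ip{v'}{\widetilde Wv'}+2z\ip\xi{v'}\le\|w'\|^2+z^2b^2\ip D\one\|v'\|^2+z^2\ip{D\one_{T^c}}{\sigma(v'')^2}+O(\eta).
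\]
By (P2), $b^2\ip D\one\|v'\|^2=\ip D{\sigma(v')^2}+o_d(1)$. Adding the estimates proves \eqref{eq:zform}.

Finally, $\lambda:=\ip D{\sigma(v)^2}=\ip w{\Lambda w}$ is at most $1-\varepsilon$. So \eqref{eq:zform} gives
\[
|\ip v{\widetilde Wv}|\le z_0^{-1}+z_0\lambda+O(\eta)\le1+\lambda-\varepsilon^2/4+O(\eta),
\]
which is (G2) for small $\eta$. \qed

\section{Proof of Proposition \ref{prop:SK}}\label{sec:pfSK}

Here $x=\one$ and $W=b^2\Av+X$. Write $m_i=f_i(y_i)$, where $f_i=1$ on $S$ and $f_i=\tanh$ elsewhere. Then $D_i=f_i'(y_i)$ and $\bar D:=\ip D\one=1-q$. Let $\varphi_s$ be the density of $N(0,sI)$ on $\R^V$. For small $\tau>0$ put
\[
\mathcal I=\int\one\{\|y\|\le6,\ \Vi(y)>\eta/2\}\,\varphi_{\tau^2}(F(y))\,e^{nb^2\bar D^2/2}\,dy .
\]

\begin{lemma}\label{lem:volume}
W.h.p., if some $\tau^4$-solution has $\Vi>\eta$, then $\mathcal I\ge e^{-o_\tau(1)n}$, where $o_\tau(1)\to0$ as $\tau\to0$.
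\end{lemma}

\begin{lemma}\label{lem:first}
There is $c>0$, independent of $\tau$, such that $\E\,\mathcal I\le e^{-cn}$ for all small $\tau$.
\end{lemma}

The proposition follows from these lemmas and Markov's inequality. Both proofs use the following standard case of the Sudakov--Fernique inequality. If $g'$ is a standard Gaussian vector, and $v$ and the scalar $\phi$ are continuous functions on a compact index set, then
\begin{equation}\label{eq:SF}
\E\max\big[\pm\ip v{Xv}+\phi\big]\le\E\max\big[2b\|v\|\ip{g'}v+\phi\big].
\end{equation}

\subsection{Proof of Lemma \ref{lem:volume}}
We may assume $\|X\|\le3$. Put $\epsilon=\tau^{1/4}$. For $D\in[0,1]^V$, let $\kappa=b^2\bar D$ and $B_D=I+\kappa D-XD$. We first show that, w.h.p., for all $D$,
\begin{equation}\label{eq:det}
\frac1{2n}\log\det(B_D^{\mathsf T}B_D+\epsilon^2I)\le\frac{b^2\bar D^2}2+C\epsilon^2 .
\end{equation}
The left side is $C/(\epsilon\sqrt n)$-Lipschitz in $X$ for the Frobenius norm, so it concentrates at speed $n^2$. It is also $C/\epsilon$-Lipschitz in $D$ for the maximum norm. By a net argument, it suffices to prove \eqref{eq:det} w.h.p.\ for each fixed $D$.

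For $t\in[0,1]$, let $N_t=I+t\kappa D-\sqrt t\,D^{1/2}XD^{1/2}$. Apply \eqref{eq:SF} with $v=D^{1/2}w$ and $\|w\|=1$. Since
\[
2\sqrt{t\kappa}\,\|v\|-t\kappa\|v\|^2\le1-(1-b)^2,
\]
we get $N_t\succeq\varepsilon^2I/2$, except with exponentially small probability. Replace $\log$ by a smooth, compactly supported function $\widetilde\log$ that agrees with it on $[\varepsilon^2/4,10]$. With $r_t=\frac1n\tr(DN_t^{-1})$ on the event above, Gaussian integration by parts gives
\[
\frac d{dt}\,\frac1n\E\tr\widetilde\log N_t=\E\Big[\kappa r_t-\frac{b^2}2r_t^2\Big]+o(1)\le\frac{b^2\bar D^2}2+o(1).
\]
By concentration, w.h.p.\ $\frac1n\log\det N_1\le b^2\bar D^2/2+o(1)$. Now $\det B_D=\det N_1$, and $\|B_D^{-1}\|\le C$ by the Woodbury identity. This proves \eqref{eq:det}.

Let $y'$ be a $\tau^4$-solution with $\Vi(y')>\eta$, and put $y_0=y'-F(y')$. Then $\|y_0\|\le5$ and $\|m(y_0)-m(y')\|\le2\tau^2$, so $\|F(y_0)\|\le C\tau^2$. The Jacobian $B=F'(y_0)$ differs from $B_{D(y_0)}$ by a bounded matrix of rank at most two. By interlacing, it also satisfies \eqref{eq:det}.

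Let $g'$ be a standard Gaussian vector, and put
\[
R=(B^{\mathsf T}B+\epsilon^2I)^{-1/2},\qquad y=y_0+\tau Rg' .
\]
Each coordinate of $y-y_0$ has variance at most $\tau^{3/2}$. So, with probability at least $1/2$, we have $\|g'\|\le2$ and $\|(y-y_0)^2\|\le C\tau^{3/2}$. On this event $\|y\|\le6$. Also $\Vi(y)>\eta/2$, because $\Vi$ is uniformly continuous in $m$. Since $\|BR\|\le1$, Taylor's formula gives $\|F(y)\|\le\tau\|g'\|+C\tau^{3/2}$.

The density of $y$ is $\varphi_{\tau^2}(\tau g')/\det R$. Hence
\[
\mathcal I\ge\tfrac12e^{-C\sqrt\tau\,n}\det R\cdot e^{nb^2\bar D(y_0)^2/2}\ge e^{-C\sqrt\tau\,n}.\qed
\]

\subsection{A scalar entropy inequality}
\begin{lemma}\label{lem:scalar}
Let $i$ be uniform in $V$, and let the real variable $y$ have law $P_i$ given $i$. Let $H$ be the average relative entropy of $P_i$ with respect to $N(\bar y,s)$. Put $q=\E f_i(y)^2$ and $a=\E[(y-\bar y)f_i(y)-sf_i'(y)]$. If $s\ge b^2q$, then
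\[
\frac{b^2a^2}{2s(s+b^2q)}\le\frac{1+b}2\,H .
\]
\end{lemma}
\begin{proof}
By approximation, assume that each $P_i$ has a smooth positive density. Write $y=\bar y+\sqrt s\,T_i(g)$, with $T_i$ increasing and $g\sim N(0,1)$. As in \cite{Tal96}, a change of variables gives $H=H_1+H_2$, where
\[
H_1=\tfrac12\E(T_i(g)-g)^2,\qquad H_2=\E\,\psi(T_i'(g)),\qquad\psi(t)=t-1-\log t\ge\frac{(t-1)^2}{2\max(t,1)} .
\]
Put $\alpha=\E[gf_i(y)]=\sqrt s\,\E[f_i'T_i']$ and $\alpha'=\sqrt s\,\E f_i'$. Both lie in $[0,\sqrt s/b]$, since $\alpha\le\sqrt q$. As $0\le f_i'\le1$, Jensen's inequality gives
\[
H_2\ge\E[f_i'\psi(T_i')]\ge\E[f_i']\,\psi(\alpha/\alpha')\ge\frac{b(\alpha-\alpha')^2}{2s}.
\]
Now $a/\sqrt s=\E[(T_i-g)f_i]+\alpha-\alpha'$. Therefore
\[
a^2/s\le\Big(\sqrt{2qH_1}+\sqrt{2sH_2/b}\Big)^2\le2H(q+s/b).
\]
Finally, $(b^2q+bs)/(b^2q+s)\le(1+b)/2$ because $s\ge b^2q$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:first}}
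For fixed $y$, define
\[
\bar y=b^2\ip m\one,\quad s=b^2q+\tau^2,\quad g=\frac{y-\bar y\one}{\sqrt s},\quad\hat m=\frac{bm}{\sqrt s},\quad a=\ip{y-\bar y\one}m-s\bar D .
\]
Note that $\|\hat m\|\le1$. Let $Y=Xm+\tau g''$, with $g''$ an independent standard Gaussian vector. Its covariance matrix is $sK$, where $K=I+\hat m\otimes\hat m$. The mean of $\varphi_{\tau^2}(F(y))$ is the density of $Y$ at the point $Y_0=\sqrt s(g+b\bar D\hat m)$. Inverting $K$ and expanding the square, we get
\[
\E\,\mathcal I\le\int_{\|y\|\le6}\varphi_s(y-\bar y\one)\,e^{n\Delta}\,\Pr[\Vi(y)>\eta/2\mid Y=Y_0]\,dy,\qquad\Delta=\frac{b^2a^2}{2s(s+b^2q)} .
\]

Split the range of $(\ip m\one,q,\ip ym)$ into $O(n^3)$ cubes of side $1/n$. On the set $\cC$ of vectors $y$ belonging to one cube, we may freeze $\bar y$, $s$ and $\Delta$ at the cost of a factor $O_\tau(1)$. Let $\Pr_0$ be the law under which the $y_i$ are independent $N(\bar y,s)$ variables and $X$ is conditioned on $Y=Y_0$.

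Apply Lemma~\ref{lem:scalar} to the marginals of $\Pr_0[\,\cdot\mid\cC]$. Their averaged moments lie in the cube, and $nH\le-\log\Pr_0[\cC]$ by superadditivity of relative entropy. So $e^{n\Delta}\le O_\tau(1)\Pr_0[\cC]^{-(1+b)/2}$, and the cube contributes at most
\[
O_\tau(1)\,\Pr\nolimits_0[\cC,\ \Vi>\eta/2]^{(1-b)/2}.
\]

It remains to bound this probability by $e^{-cn}$, uniformly in small $\tau$. Below, $\approx$ means equality up to any prescribed accuracy, outside an event of such probability. Up to errors $O_\tau(1/n)$, the $g_i$ are independent standard Gaussians. We have $|\hat m_i|\le2+|g_i|$ off $S$, and $\hat m$ is a constant on $S$ with $\|\hat m\one_S\|\le1$. So the empirical averages used below concentrate uniformly in $\tau$.

\emph{The first two terms of $\Vi$.} Put $p=\ip m\one$. For small $\tau$, the pair $(p,q)$ approximately solves
\[
p=t+(1-t)\E\tanh(b^2p+b\sqrt q\,g),\qquad q=t+(1-t)\E\tanh^2(b^2p+b\sqrt q\,g).
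\]
By compactness it suffices to show that $p=q=q_S$ is the only exact solution. A negative $p$ would satisfy $p\ge b^2p$, so $p\ge0$. The function $\lambda\mapsto\E(\tanh-\tanh^2)(\lambda+b\sqrt q\,g)$ vanishes at $\lambda=b^2q$. Its derivative is $\E[(1-\tanh^2)(1-2\tanh)]$, which lies in $[-1,1]$ for $\lambda\ge0$. Hence $|p-q|\le b^2|p-q|$, and $p=q$. The right side of \eqref{eq:qS} has derivative $(1-t)b^2\E[(1-\tanh^2)(1-\tanh)]\in[0,b^2]$, so its fixed point is unique.

\emph{The third term.} Put $\alpha=(\alpha_1,\alpha_2,\alpha_3)=(\ip v\one,\ip v{\hat m},\ip vg)$ and $P=(I-\hat m\otimes\hat m)^{1/2}$. Gaussian regression shows that, given $Y=Y_0$, the process $\ip v{Xv}$ has the law of
\[
\frac{2b\alpha_2}{\sqrt s}\ip v{K^{-1}Y_0}+\ip{Pv}{X'Pv}+\alpha_2^2\,\xi' .
\]
Here $X'$ is a fresh copy of $X$, and $\xi'$ is an independent Gaussian of variance at most $2/n$. Integration by parts gives $\ip g{\hat m}\approx b\bar D$. So $K^{-1}Y_0/\sqrt s\approx g$, and the first summand is $\approx2b\alpha_2\alpha_3$.

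Apply \eqref{eq:SF} and Gaussian concentration to $X'$. Since $P-I$ has rank one, it suffices to show that the following is at most $\eta/4$, uniformly in $z$ and $w$:
\[
z\big(b^2\alpha_1^2+2s\alpha_2^2+2b\alpha_2\alpha_3\big)+2\ip\zeta w-\|w\|^2-z^2\kappa\|v\|^2-z^2\ip D\chi,\qquad\zeta=D^{1/2}\big(z_0b\|Pv\|g'+z\xi\big).
\]
Let $w_0$ be the projection of $w$ on the span of $D^{1/2}\one$, $D^{1/2}\hat m$ and $D^{1/2}g$. The vectors $g'$ and $\xi$ are centred and independent of $y$. So $\ip\zeta{w_0}\approx0$ and
\[
\|\zeta\|^2\approx z^2\big(\kappa\|v\|^2-\kappa\alpha_2^2+\ip D\chi\big).
\]
Using $2\ip\zeta{w-w_0}\le\|\zeta\|^2+\|w-w_0\|^2$, we are left to prove that $\|w_0\|^2+\alpha^{\mathsf T}Q\alpha\ge0$. This follows from $I+\Gamma^{1/2}Q\Gamma^{1/2}\succ0$, where $\Gamma$ is the Gram matrix of the three vectors.

Put $e_1=\ip Dm$, $e_2=\ip D{m^2}$ and $e_3=\bar D-3e_2$. The matrix $Q$, and the value of $\Gamma$ given by integration by parts, are
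\[
Q=\begin{pmatrix}-zb^2&0&0\\0&z^2\kappa-2zs&-zb\\0&-zb&0\end{pmatrix},\qquad
\Gamma\approx\begin{pmatrix}\bar D&be_1/\sqrt s&-2\sqrt s\,e_1\\be_1/\sqrt s&b^2e_2/s&be_3\\-2\sqrt s\,e_1&be_3&\bar D-2se_3\end{pmatrix}.
\]
All entries are bounded. In $I+Q\Gamma$, add $zb\bar D$ times the third row to the second. The second row becomes $(0,\,1-zb^2(\bar D-e_2),\,0)$. Hence
\[
\det(I+Q\Gamma)\approx\big(1-zb^2(\bar D-e_2)\big)\Big[(1-zb^2\bar D)(1-zb^2e_3)+2z^2b^4e_1^2\Big]\ge(1-z_0b^2)^3>0
\]
for all real $|z|\le z_0$, since $\bar D$, $\bar D-e_2$ and $e_3$ lie in $[-1,1]$. At $z=0$ the matrix $I+\Gamma^{1/2}Q\Gamma^{1/2}$ is the identity. By continuity it is positive definite at $z=\pm z_0$. \qed

\section{Proof of Theorem \ref{thm:structure}}\label{sec:pfstructure}

\subsection{Properties (P1), (P4) and (P5)}
The first bound in (P1) follows from Bernstein's inequality and a union bound over sign vectors. The second holds because all exponential moments of $\sum_j|W_{ij}|$ are bounded uniformly in $n$.

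A vertex is heavy with probability at most $e^{-cd^{8/9}}$, even given the presence of four specified edges at it. For the first condition of lightness this is a Chernoff bound. For the second, discard the event that some $|J_{ij}|>d^{4/9}$ and use the Chernoff bound with parameter $cd^{-1/9}$. Put $\lambda=d^{7/8}$. The Cauchy--Schwarz inequality gives $\E e^{2\lambda\omega(i)}\le2$ under the same conditioning.

Each pair of vertices affects only two weights. By Finner's inequality \cite{Fin}, a fixed graph $T$ with $|T|$ vertices and maximum degree at most $4$ satisfies
\begin{equation}\label{eq:finner}
\E\big[e^{\lambda\omega(T)}\mid T\subseteq G\big]\le2^{|T|}.
\end{equation}
So the expected number of vertices on heavy paths of size $k$ is at most $nk(2d)^ke^{-\lambda\max(1,k/\ell)}$. These numbers sum to at most $ne^{-\lambda/2}$. For fixed $k$ the count is a local statistic and obeys the law of large numbers, and so does $\sum_{i\in U}\sum_j|W_{ij}|$. This gives the third bound in (P1).

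Let $L_n=100\ell\log n/\lambda$. In expectation there are at most $n(\mathrm ed)^k$ subtrees with $k$ vertices, and at most $k^2(\mathrm ed)^{k+1}$ connected unicyclic subgraphs with $k$ vertices. Since $\lambda/\ell\gg\log d$, \eqref{eq:finner} shows that w.h.p.\ every connected subgraph $T$ of the pruned graph with maximum degree at most $4$ satisfies
\begin{equation}\label{eq:density}
\omega(T)<\frac{\max(|T|,L_n)}{10\ell},\qquad\text{and}\qquad\omega(T)<\frac{|T|}{10\ell}\ \text{ if $T$ contains a cycle.}
\end{equation}
The second statement uses that $|T|>g_n\to\infty$ in that case.

Let $P_0$ be a geodesic, or a shortest cycle, in a block. Choose a heavy path through each of its vertices. Select disjoint ones among them greedily, longest first. Assign each vertex of $P_0$ to a selected path $Q$ that meets its own path and is at least as long. Vertices assigned to the same $Q$ are within distance $3|Q|$ in the block, so there are at most $7|Q|$ of them.

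Let $T$ be the union of $P_0$ and the selected paths. If $P_0$ is a geodesic, we may add one vertex of $O$ adjacent to both of its ends. Then $T$ has maximum degree at most $4$, and $|T|\le9\sum|Q|\le9\ell\,\omega(T)$. By \eqref{eq:density}, $T$ has no cycle and $|T|<L_n$. This proves (P4). It also shows that every path in a block has $|P|+\omega(P)\le2L_n\le d^{-6/7}\log n$.

For (P5), mark each vertex independently with probability $e^{-d}$, and add $1$ to the weight of each marked vertex. The bound \eqref{eq:finner} still holds, so the same conclusions hold for the new blocks. W.h.p.\ $R$ can be coupled to consist of marked vertices, and then $U^+\cup R$ lies inside the new blocks.

\subsection{Property (P2)}
We use the following special case of \cite[Theorem~2.5]{BBK}. Let $H$ be symmetric with zero diagonal and independent centred entries above it, with $|H_{ij}|\le1$ and $\E H_{ij}^2\le1/n$. Then w.h.p.\ its non-backtracking matrix has spectral radius at most an absolute constant $C_1\ge1$.

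By the weighted Ihara--Bass formula (see \cite{BBK,WF}), the matrices
\[
I+\operatorname{diag}\Big(\sum_j\frac{H_{ij}^2}{t^2-H_{ij}^2}\Big)\pm\Big(\frac{tH_{ij}}{t^2-H_{ij}^2}\Big)_{i,j}
\]
are then nonsingular for all $t\ge2C_1$. They tend to $I$ as $t\to\infty$, so they are positive definite. Take $t=2C_1$ and restrict to any set of vertices $i$ with $\sum_jH_{ij}^2\le1$. This shows that $H$ has bounded norm on every such set.

Couplings at light vertices are at most $J_*=(3d)^{4/9}$ in absolute value. Apply the above to the centred versions of $A_{ij}\phi(J_{ij})\one\{|J_{ij}|\le J_*\}$, where $\phi(J)$ is one of
\[
\frac J{2\sqrt d},\qquad\frac{J^2}{3\sqrt d\,J_*},\qquad\frac{g_0^{1/8}J\,\one\{|J|>g_0\}}{2\sqrt d}
\]
and $g_0\ge1$ is fixed. In each case the light vertices satisfy the row condition. The first two choices give (P2). The third shows that the edges with $|J|>g_0$ contribute at most $Cg_0^{-1/8}$ to the norm of $W_0$.

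\subsection{Property (P3)}
We may take $\beta=d^{-1/2}$. After rescaling, it suffices to show that
\[
|v^{\mathsf T}Wv|\le2\sum_i|v_i|\sigma_i(v)+O(\eta)\qquad\text{for }|v|\le1 .
\]
We choose constants $g_0$, $K_1$, $K_2$ and $1/\delta_1$ large, in this order. By the previous subsection we may discard the edges with $|J|>g_0$. Both sides are $C$-Lipschitz in $v$. So it suffices to treat a fixed family of $e^{o_{\delta_1}(1)n}$ vectors, whose nonzero entries are at least $2/\sqrt n$ in absolute value.

The pairs with $|v_iv_l|\le K_2\sqrt d/n$ contribute a sum of independent centred terms. These terms are $O(g_0K_2/n)$ and have total variance $O(1/n)$. By Bernstein's inequality, for small $\delta_1$ the sum is at most $\eta$ for the whole family.

For the other pairs, let $B_k=\{i:2^{-k-1}<|v_i|\le2^{-k}\}$ and $\mathfrak m_k=4^{-k}|B_k|$, so that $\sum\mathfrak m_k\le4$. For $k\le j$, put
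\[
r=2^{j-k}/\sqrt d,\qquad\pi_{kj}=2^{k+j}\sqrt d/n .
\]
Only classes with $\pi_{kj}<1/K_2$ remain. They contribute at most $2g_0d^{-1/2}2^{-k-j}e(B_k,B_j)$, where $e(\cdot,\cdot)$ counts edges. There are three cases.

\emph{Case 1: $r>K_1$.} Since $e(B_k,B_j)\le3d|B_k|$, the contribution is at most $6g_0\mathfrak m_k/r$. The total is $O(g_0/K_1)$.

\emph{Case 2: $r<1/K_1$.} We use the standard discrepancy bound, which follows from a union bound (compare \cite{FO}). W.h.p., for all $1\le a\le a'\le n$ and all sets of sizes at most $a$ and $a'$, the number $N$ of edges between them satisfies
\[
N\le Cdaa'/n\qquad\text{or}\qquad N\log\frac{Nn}{daa'}\le Ca'\log\frac{\mathrm en}{a'} .
\]
Apply it with $a=\mathfrak m4^k$ and $a'=\mathfrak m4^j$, where $\mathfrak m=\max(\mathfrak m_k,\mathfrak m_j)$. Put $\theta=N/\sqrt{daa'}$ and $\pi=\mathfrak m\pi_{kj}$. The contribution is at most $2g_0\mathfrak m\theta$, and
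\[
\theta\le C\pi\qquad\text{or}\qquad\theta\log(\theta/\pi)\le Cr\log(\mathrm e/(r\pi)).
\]
If $\theta\ge\mathrm e\sqrt\pi$, the second alternative gives $\theta\le Cr\log(\mathrm e/r)$. So in all cases $\theta\le C(\sqrt{\pi_{kj}}+\sqrt r)$. Both terms are geometric in each of $k$ and $j$. The total is $O(g_0K_1^{-1/2}+g_0K_2^{-1/2})$.

\emph{Case 3: $1/K_1\le r\le K_1$.} Fix $j$, and let $B$ be the union of the relevant classes $B_k$. Then $|B|\le4K_1n/(K_2d)$. A vertex $i\in B_j$ with exactly one neighbour in $B$ contributes at most $2|v_i|\sigma_i(v)$.

Let $N'$ count the edges from $B$ to outside vertices that have at least two neighbours in $B$. For a fixed set $B$ of size $a$, and $e^{2t}=n/(ad)$, we have $\E e^{tN'}\le e^{ad}$. Hence
\[
\Pr[N'\ge\eta'ad]\le e^{ad}(ad/n)^{\eta'ad/2}.
\]
For any $\eta'>0$, this beats the number $(\mathrm en/a)^a$ of sets once $K_2$ and $d$ are large. So w.h.p.\ $N'\le\eta'd|B|$ for all such $B$. These edges contribute at most $2g_0K_1^3\eta'\sum\mathfrak m_k$, the sum being over the relevant $k$. The total over $j$ is $O(g_0K_1^4\eta')$, which is at most $\eta$ for small $\eta'$. \qed

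\section{Remaining Proofs}\label{sec:remaining}

\subsection{Proof of Proposition \ref{prop:reinsert}}
Write $\pi=\mu_k^{h,t}$. Let $K(t)$ be the best constant in $\Var_\pi f\le K\cE_\pi(f)$ for functions $f$ of $x_O$. Let $\varrho$ be the maximal correlation between $x_O$ and $x_U$. Conditioning on $x_U$ and applying Theorem~\ref{thm:core}(b), we get $K(t)(1-\varrho^2)\le K_0:=d^C$.

We show below that, for every function $g$ of $x_U$,
\begin{equation}\label{eq:smooth}
\cE_\pi\big(\pi(g\mid x_O)\big)\le\epsilon\Var_\pi g,\qquad\epsilon=Cd\,e^{-c\ell}.
\end{equation}
This gives $\varrho^2\le\epsilon K(t)$, and so $K(t)(1-\epsilon K(t))\le K_0$. Since $\ell=\log^2d$, we have $4\epsilon K_0<1$, and therefore $K(t)\ne2K_0$. But $K(t)$ is continuous, and $K(0)\le K_0$ because $\varrho=0$ at $t=0$. Hence $K(1)<2K_0$. Applying this to linear functions proves the proposition.

To prove \eqref{eq:smooth}, fix $x_O$ and work under the conditional law, in which the blocks are independent trees. Flipping a vertex $a\in O$ changes $\pi(g\mid x_O)$ by $\Cov(g,R_a)$. By (P4), the density $R_a$ has the form
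\[
R_a=\prod_{j\sim a,\ j\in U^+}\big(1+c_{aj}(x_j-\E x_j)\big),\qquad|c_{aj}|\le C|W_{aj}|,
\]
with at most one factor for each block.

For $i\in U$, let $\Theta_{ia}$ be the product of $|W|$ along the path from $i$ to $a$ through the block of $i$, and $0$ if there is none. On a tree, with any fields and pinnings, the influence of one spin on another is at most the product of $\tanh|W|$ along the path between them. Reveal the spins of $U$ one at a time. The increment of the Doob martingale of $R_a$ at $i$ has $L^2$ norm at most $C\Theta_{ia}$, because the other factors have total second moment at most $\prod_j(1+c_{aj}^2)\le C$. Hence
\[
\Var\Big(\sum_av_a\E[R_a\mid x_U]\Big)\le C\sum_i\Big(\sum_a\Theta_{ia}|v_a|\Big)^2\le C\|\Theta\|^2|v|^2 .
\]
By duality, $\sum_a\Cov(g,R_a)^2\le C\|\Theta\|^2\Var(g\mid x_O)$. It remains to bound $\|\Theta\|$.

Attach to each block its neighbours in $O$ as leaves. A vertex of $O$ is copied at most $3d$ times, which costs a factor $3d$ in $\|\Theta\|^2$. Root each tree. A path from $i$ to $a$ climbs $s$ edges to a vertex $o$ and then descends $s'$ edges. It contains a heavy vertex but is not a heavy path, so $s+s'\ge\ell-1$. For fixed $s$ and $s'$, this part of $\Theta$ is dominated entrywise by a block-diagonal matrix, with one block of rank one for each $o$.

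Every vertex $j$ has $\sum_lW_{jl}^2\le(1-\varepsilon)e^{\omega(j)}$. So the squared norm of the block of $o$ is at most
\[
(1-\varepsilon)^{s+s'}\max e^{\omega(P)+\omega(P')},
\]
where $P$ descends $s$ edges from $o$, and $P'$ descends $s'$ edges from $o$ to an attached leaf $a$. The set $P\cup P'$ is covered by $P'$ and by the path from $a$ to the end of $P$. Both contain $a\in O$, so neither is heavy. Hence $\omega(P)+\omega(P')\le3(s+s'+1)/\ell$. Summing over $s$ and $s'$ gives $\|\Theta\|^2\le Cd\,e^{-c\ell}$. \qed

\subsection{Proof of Lemma \ref{lem:terminal}}
We use a recursion on trees as in \cite{MS,EZ24}, with Hellinger affinity in place of coupling. Consider an Ising model on a tree with root $i$ and arbitrary fields. Let $\varrho$ be the maximal correlation between $x_i$ and the other spins. Then
\[
(1-\varrho)\Var f\le\E\Var(f\mid x_i)+\E(\partial_if)^2 .
\]
Let $P_\pm$ be the law of the other spins given $x_i=\pm1$. The Cauchy--Schwarz inequality gives
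\[
1-\varrho^2=\frac{\E\Var(x_i\mid x_j:j\ne i)}{\Var x_i}\ge\Big(\sum\sqrt{P_+P_-}\Big)^2\ge\prod_j\cosh^{-2}W_{ij}\ge e^{-1-\omega(i)} .
\]
For the middle step, the affinity factorises over the children $j$. A child with cavity field $\phi$ contributes
\[
\frac{\cosh\phi}{(\cosh^2\phi+\sinh^2W_{ij})^{1/2}}\ge\frac1{\cosh W_{ij}} .
\]
Given $x_i$, the subtrees are independent. By induction, the Poincar\'e constant is at most $\max_P\prod_{j\in P}2e^{1+\omega(j)}$, over paths $P$ from the root.

Let $L=d^{-6/7}\log n$. By (P5), each free component of $\mu_{k_1}$ has Poincar\'e constant at most $e^{CL}$. It has at most $d^{CL}$ vertices, because $\deg j\le3de^{\omega(j)}$. By (P1), its law $\pi$ has $\log(1/\min\pi)\le d^{CL}\log n$. The general inequality $\Ent_\pi(g^2)\le C(1+\log(1/\min\pi))\Var_\pi g$ \cite{DSC} and tensorisation now give the constant $d^{CL}\log n\le n^{d^{-5/6}}$. \qed

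\subsection{Proof of Theorem \ref{thm:lower}}
Let $p(b)$ be the limiting free energy of the SK model. It is differentiable, with $p'(b)=\frac b2(1-\int q^2\,d\mathsf P_b)$, where $\mathsf P_b$ is the Parisi measure \cite{Tal06,Pan}. For $b>1$ we have $\mathsf P_b\ne\delta_0$ \cite{Ton}, and so $p'(b)<b/2$.

Condition on a graph with $\|A/d-\Av\|_\square\le C/\sqrt d$, which holds w.h.p. Let $p_G(b)=\frac1n\E\log Z$. Gaussian interpolation gives $p_G=p+o_d(1)$, locally uniformly in $b$ (compare \cite{GT}). By convexity, $p_G'(b)\le b/2-c$ for large $d$.

Let $\Sigma=\Cov_\mu(x)$, and note that $\mu(x)=0$. Integration by parts and the bound on $A$ give
\[
p_G'(b)=\frac b{dn}\sum_{ij\in E}\big(1-\E\Sigma_{ij}^2\big)=\frac b2\Big(1-\frac{\E\tr\Sigma^2}{n^2}\Big)+o_d(1).
\]
Since $\tr\Sigma^2\le n\|\Sigma\|\le n^2$, we get $\|\Sigma\|\ge cn$ with probability at least $c$.

Let $v$ be a top eigenvector of $\Sigma$ with $|v|=1$. The function $v\cdot x$ has variance $\|\Sigma\|$, and its Dirichlet form for one step of Glauber dynamics is at most $1/n$. So the relaxation time is at least $n\|\Sigma\|\ge cn^2$, and hence $\Tmix=\Omega(n^2)$. \qed

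\end{document}
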